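\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\Shat}{\widehat{\Sigma}}
\newcommand{\lhat}{\hat{\lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short consistency proof for bilevel learning]
{A short consistency proof for bilevel learning of the Tikhonov parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regularization parameter of an inverse problem can be learned from
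training data by bilevel optimization. For linear problems with Tikhonov
regularization and sub-Gaussian data, Chada, Schillings, Tong and Weissmann
showed that the local minima of the non-convex empirical loss in a given
interval concentrate exponentially around the optimal parameter, at a rate
that does not involve the ambient dimension. We give a short, self-contained
proof with explicit constants. A deterministic inequality bounds the error of
every stationary point by the error of one sample covariance matrix. Jensen's
inequality then reduces the tail of that error to a scalar Chernoff bound.
The argument needs no convexity of the loss, no higher derivatives, no chaining
and no Hanson--Wright inequality. The same calculation gives convergence of
the online estimator.
\end{abstract}

\maketitle
\noindent\textbf{Keywords}: inverse problems, Tikhonov regularization,
bilevel learning, consistency, sample covariance

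\section{Introduction}
\label{sec:intro}

In a linear inverse problem one estimates an unknown $u\in\R^d$ from data
\begin{equation}\label{eq:model}
y=Au+\xi\in\R^K,
\end{equation}
where the matrix $A$ is known and $\xi$ is noise. Given symmetric positive
definite matrices $C_0$ and $\Gamma$, Tikhonov regularization returns
\begin{equation}\label{eq:tik}
\begin{split}
u_\lambda(y)&=\argmin_{v\in\R^d}\
\|\Gamma^{-1/2}(Av-y)\|^2+\lambda\|C_0^{-1/2}v\|^2\\
&=(A^\top\Gamma^{-1}A+\lambda C_0^{-1})^{-1}A^\top\Gamma^{-1}y .
\end{split}
\end{equation}
The quality of this estimate depends on $\lambda>0$. Bilevel learning takes
\eqref{eq:tik} as a lower level problem and chooses $\lambda$, at the upper
level, to make the reconstruction error small. With independent copies
$(u^{(i)},y^{(i)})$ of the random pair $(u,y)$ as training data, the
population loss and the empirical loss are
\begin{equation}\label{eq:loss}
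F(\lambda)=\E\|u_\lambda(y)-u\|^2,\qquad
\Fhat_n(\lambda)=\frac1n\sum_{i=1}^n\|u_\lambda(y^{(i)})-u^{(i)}\|^2 .
\end{equation}
Neither is convex in general, so an optimizer may stop at any local minimum of
$\Fhat_n$. The main theorem of Chada, Schillings, Tong and Weissmann
\cite[Theorem 2.5]{CSTW} says that, within a prescribed interval, such a point
is close to the minimizer of $F$ except with exponentially small probability.
This article gives a simpler proof of that theorem. We begin with two examples
and the literature related to them.

\subsection{Motivating examples}

\subsubsection{Example 1 - One observed coordinate}
\label{ssec:one}
Let $A=(1,0,\dots,0)$ and $\Gamma=1$, and let $C_0$ be diagonal with first
entry $\delta$. Then $u_\lambda(y)=(\theta y,0,\dots,0)^\top$ with
$\theta=\delta/(\delta+\lambda)$. As a function of $\theta$, the empirical
loss is a convex quadratic with minimizer
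\begin{equation}\label{eq:theta}
\hat\theta_n=\frac{\sum_i u^{(i)}_1y^{(i)}}{\sum_i (y^{(i)})^2}.
\end{equation}
The learned parameter is therefore accurate once two sample second moments
are accurate. For general $A$ there is no such formula, but the data still
enter $\Fhat_n$ only through sample second moments. Our proof rests on this
fact.

In regularized least squares it is standard to control all values of
$\lambda$ at once through an empirical covariance operator; see De Vito et
al.\ \cite{DRCDO}. For non-convex losses, Mei, Bai and Montanari \cite{MBM}
locate the empirical stationary points by comparing the empirical and
population gradients uniformly; see also \cite{FSS}. We use both ideas. The
uniform bound in \cite[Theorem 1]{MBM} does not itself give the result we
want. It carries a factor $\sqrt{\log n}$ and assumes sub-Gaussian gradients,
whereas the gradients here are quadratic in the data.

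\subsubsection{Example 2 - Discretized function space problems}
\label{ssec:fun}
In PDE and imaging applications the unknown is often a random element of a
Hilbert space with trace class covariance, observed through a bounded linear
map. Restricting to the first $d$ eigenvectors of the covariance gives
\eqref{eq:model}. The quantities $\Tr(C_0)$ and $\|A^\top\Gamma^{-1}A\|$ stay
bounded as $d\to\infty$, and one wants error bounds that do the same.

In this setting Alberti et al.\ \cite{ADLRS} identify the optimal Tikhonov
regularizer and bound the excess risk of learned ones.
Chirinos-Rodr\'iguez et al.\ \cite{CDMRV} bound the risk of a parameter
selected from a finite grid under a bounded loss. These results concern the
risk, and do not locate arbitrary local minima. We know of no proof of
\cite[Theorem 2.5]{CSTW} other than the original one.

\subsection{Our contributions}
The original proof splits the parameter interval. Near the optimal parameter
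it shows that $\Fhat_n$ is strongly convex with high probability, and further
away it shows that $\partial_\lambda\Fhat_n$ has no zero. This takes a general
proposition and six lemmas, which use three derivatives of the loss, the
Hanson--Wright inequality \cite{RV} and a chaining argument.

Our proof uses one derivative, treats the whole interval at once, and has two
steps.
\begin{enumerate}
\item For every data set, the error of each stationary point is at most a
constant times $\|\Shat_n-\Sigma\|_F$. Here $\Shat_n$ is a sample covariance
matrix that does not depend on $\lambda$, and $\Sigma$ is its mean
(Proposition \ref{prop:det}).
\item After normalization, $\|\Shat_n-\Sigma\|_F^2$ is a convex combination of
squares of scalar i.i.d.\ sums. By Jensen's inequality, the norm obeys the
same Chernoff bound as one such sum (Lemma \ref{lem:cov}).
\end{enumerate}
Both steps are proved in full, without quoting any concentration inequality
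or any lemma of \cite{CSTW}.

One point about the statement needs care. Our rate depends on a signal
strength $\lambda_D$. So does the rate obtained in the proof in \cite{CSTW},
although the theorem there does not list it. Proposition \ref{prop:needed}
shows that the claim of dimension independence is false if this dependence is
omitted.

As a by-product we obtain the convergence of the online estimators of
\cite[Theorem 3.5]{CSTW}, without the finite difference error term that
appears there.

\subsection{Organization}
Section \ref{sec:offline} states the two steps and the main theorem. Section
\ref{sec:online} treats the online estimator, and Section \ref{sec:conc}
concludes. The proofs are in the appendices. Subsections
\ref{app:det}--\ref{app:sum} contain the entire proof of the main theorem.

\section{Offline recovery of the regularization parameter}
\label{sec:offline}

We first bound the error for a fixed data set, and then add a tail assumption
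to obtain consistency. For matrices, $\|\cdot\|$ is the operator norm and
$\|\cdot\|_F$ is the Frobenius norm.

\subsection{A deterministic error bound}
Throughout, $u$ and $\xi$ are independent and centered, with covariances
$C_0/\lambda_\ast$ and $\Gamma$. The unknown $\lambda_\ast$ lies in a given
interval $\Lambda=[\lambda_l,\lambda_u]\subset(0,\infty)$. We assume
$A\neq0$, since otherwise $\Fhat_n$ is constant. Write
\[
H=A^\top\Gamma^{-1}A,\qquad M=C_0^{1/2}HC_0^{1/2},\qquad
\lambda_D=\|M\|>0,\qquad \tau=\Tr(C_0).
\]
We encode a data pair as the vector
\[
x=\begin{pmatrix}w\\u\end{pmatrix}\in\R^{2d},\qquad
w=C_0^{1/2}A^\top\Gamma^{-1}y,
\]
and set
\[
\Sigma=\E\,xx^\top,\qquad \Shat_n=\frac1n\sum_{i=1}^nx^{(i)}(x^{(i)})^\top .
\]
The bounds below involve the three constants
\begin{gather*}
\gamma=\frac{\lambda_D^2}{\lambda_\ast\|H\|(\lambda_D+\lambda_u)^3},\qquad
L=\frac{\sqrt\tau}{\lambda_l^2}\Big(1+\frac{\sqrt\tau}{\lambda_l}\Big),\\
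S=\frac{\tau}{\lambda_\ast}\big(1+\|H\|(\lambda_D+\lambda_\ast)\big).
\end{gather*}

\begin{prop}\label{prop:det}
We have $\partial_\lambda F(\lambda_\ast)=0$ and $\Tr(\Sigma)\le S$. For every
data set and every $\lambda\in\Lambda$ with
$\partial_\lambda\Fhat_n(\lambda)=0$,
\[
|\lambda-\lambda_\ast|\le\frac L\gamma\,\|\Shat_n-\Sigma\|_F .
\]
\end{prop}

\subsection{Offline consistency analysis with sub-Gaussian data}
The tail condition is that of \cite[Assumption 2.3]{CSTW}, except that the
coordinates need not be identically distributed.

\begin{assumption}\label{aspt:sg}
The entries of
$\sigma=(\sqrt{\lambda_\ast}\,C_0^{-1/2}u,\ \Gamma^{-1/2}\xi)\in\R^{d+K}$ are
independent and symmetric, and satisfy
$(\E|\sigma_\ell|^p)^{1/p}\le C_\sigma\sqrt p$ for all $p\ge1$.
\end{assumption}

\begin{lem}\label{lem:cov}
Let Assumption \ref{aspt:sg} hold and put $\kappa=16C_\sigma^2$. For all
$n\ge1$ and $t>0$,
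\[
\bbP\big(\|\Shat_n-\Sigma\|_F>\kappa t\Tr(\Sigma)\big)
\le2\exp\big(-\tfrac n4\min(t,t^2)\big).
\]
\end{lem}

Up to constants this lemma is known; see Bunea and Xiao
\cite[Proposition A.3]{BX}, and \cite{PNS} for refinements. We give a direct
proof. Its scalar estimates are textbook material \cite[Chapter 2]{V}, and
working with the hyperbolic cosine of a norm is familiar from Pinelis
\cite{P}.

Together, the two statements give the main theorem.

\begin{thm}[{\cite[Theorem 2.5]{CSTW}}, with explicit constants]
\label{thm:main}
Let Assumption \ref{aspt:sg} hold. Let $\lhat_n$ be an estimator that is a
local minimum, or any other stationary point, of $\Fhat_n$ whenever it lies in
$(\lambda_l,\lambda_u)$. Then $\partial_\lambda F(\lambda_\ast)=0$, and for
all $n\ge1$ and $\epsilon>0$,
\begin{equation}\label{eq:main}
\bbP\big(|\lhat_n-\lambda_\ast|>\epsilon,\ \lambda_l<\lhat_n<\lambda_u\big)
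\le C_\ast\exp\big(-c_\ast n\min(\epsilon,\epsilon^2)\big),
\end{equation}
where
\[
C_\ast=2,\qquad c_\ast=\tfrac14\min(R^{-1},R^{-2}),\qquad
R=16C_\sigma^2LS/\gamma .
\]
In particular, $c_\ast$ is a function of $\lambda_l$, $\lambda_u$,
$\lambda_\ast$, $C_\sigma$, $\Tr(C_0)$, $\|A^\top\Gamma^{-1}A\|$ and
$\lambda_D$ alone, and does not involve $n$, $d$ or $K$.
\end{thm}

In \cite[Assumption 2.4]{CSTW}, dimension independence is expressed through
the five quantities
\begin{equation}\label{eq:five}
\Tr(C_0),\quad\|C_0\|_F,\quad\|A^\top\Gamma^{-1}A\|,\quad\|A\|,\quad\|\Gamma\| .
\end{equation}
Theorem \ref{thm:main} uses two of them, together with $C_\sigma$ and
$\lambda_D$. The original proof also uses $C_\sigma$, through the
Hanson--Wright inequality, and $\lambda_D$, through the constants $H_\ast$ and
$L_\ast$ of its Lemmas A.6 and A.7. No proof can simply omit $\lambda_D$.

\begin{prop}\label{prop:needed}
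Even for Gaussian data and $\epsilon=1/2$, the bound \eqref{eq:main} cannot
hold for all $A\ne0$, $C_0$, $\Gamma$ and $n$ with constants
$C_\ast,c_\ast>0$ that depend only on $\lambda_l,\lambda_u,\lambda_\ast$ and
the quantities \eqref{eq:five}.
\end{prop}

\begin{remark}
Since $\lambda_D\le\|H\|\tau$, a single $c_\ast>0$ serves any family of
problems with common $\Lambda$, $\lambda_\ast$ and $C_\sigma$ in which $\tau$,
$\|H\|$ and $1/\lambda_D$ are bounded. This covers Example 2. There the matrix
$M$ at level $d$ is a principal submatrix of the one at level $d+1$, so
$\lambda_D$ is nondecreasing in $d$. Hence \eqref{eq:main} holds uniformly
over all levels at which $A\ne0$.
\end{remark}

\section{Online recovery of the regularization parameter}
\label{sec:online}

This section is not needed for Theorem \ref{thm:main}. It applies the
calculation behind Proposition \ref{prop:det} to the stochastic gradient
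methods of \cite[Section 3]{CSTW}.

\subsection{Exact and approximate stochastic gradients}
Let $\chi$ be the projection onto $\Lambda$, and let $\lambda_0\in\Lambda$.
Using a fresh data pair at each step, set
\begin{equation}\label{eq:sgd}
\lambda_{k+1}=\chi(\lambda_k-\beta_k\phi_k),\qquad
\phi_k=\big\langle\widetilde\partial_\lambda u_{\lambda_k}(y^{(k)}),\
u_{\lambda_k}(y^{(k)})-u^{(k)}\big\rangle .
\end{equation}
Here
$\widetilde\partial_\lambda u_\lambda=(u_{\lambda+h_k}-u_{\lambda-h_k})/(2h_k)$
is a central difference. We require $0\le h_k\le h<\lambda_l$, so that
$\lambda-h_k$ stays positive. The value $h_k=0$ stands for the exact
derivative, in which case \eqref{eq:sgd} is exact stochastic gradient descent
with step size $\beta_k/2$.

\subsection{Online consistency analysis}
Fourth moments suffice here in place of Assumption \ref{aspt:sg}.

\begin{thm}\label{thm:online}
Suppose that $\E\|u\|^4$ and $\E\|A^\top\Gamma^{-1}\xi\|^4$ are finite, and
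that $\beta_k>0$, $\sum_k\beta_k=\infty$ and $\sum_k\beta_k^2<\infty$. Put
$t_n=\sum_{k<n}\beta_k$ and
$G=L^2(1-h^2/\lambda_l^2)^{-2}\,\E\|x\|^4$. Then
\[
\E|\lambda_n-\lambda_\ast|^2\le(\lambda_u-\lambda_l)^2e^{-2\gamma t_n}
+G\sum_{k<n}\beta_k^2e^{-2\gamma(t_n-t_{k+1})},
\]
and the right side tends to zero as $n\to\infty$.
\end{thm}

\begin{remark}
For constant $h_k=h$, the bound in \cite[Theorem 3.5]{CSTW} has an additional
term of order $h^4$. No such term is needed, because the mean of $\phi_k$
vanishes at $\lambda_k=\lambda_\ast$ for every admissible $h_k$.
\end{remark}

\section{Conclusion}
\label{sec:conc}

For linear inverse problems, consistency of the learned Tikhonov parameter
follows from consistency of one sample covariance matrix. Proposition
\ref{prop:det} uses only second moments, so any other tail bound for
$\|\Shat_n-\Sigma\|_F$, for instance for dependent or heavy-tailed samples,
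transfers directly to $\lhat_n$. The argument does rely on $u_\lambda(y)$ being
linear in $y$. Nonlinear forward maps and non-quadratic penalties are outside
its scope.

\appendix

\section{Proofs for the offline estimator}

\subsection{The deterministic bound}
\label{app:det}
Formula \eqref{eq:grad} and the lower bound \eqref{eq:slope} below also occur
in \cite[proofs of Lemmas A.2 and A.7]{CSTW}. We derive them from the identity
\eqref{eq:orth}, which at $\lambda=\lambda_\ast$ is the orthogonality
principle of linear estimation.

\begin{proof}[Proof of Proposition \ref{prop:det}]
Since $u$ and $\xi$ are uncorrelated,
\[
\E\,ww^\top=\lambda_\ast^{-1}(M+\lambda_\ast I)M,\qquad
\E\,uw^\top=\lambda_\ast^{-1}C_0^{1/2}M .
\]
Also $M\preceq\|H\|C_0$, so $\Tr(M)\le\|H\|\tau$ and
$\Tr(\Sigma)=\E\|u\|^2+\E\|w\|^2\le S$.

Put $Q_\lambda=(M+\lambda I)^{-1}$. Then \eqref{eq:tik} reads
$u_\lambda=C_0^{1/2}Q_\lambda w$, and therefore
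\begin{equation}\label{eq:orth}
\begin{split}
\E\,(u_\lambda-u)w^\top
&=\lambda_\ast^{-1}C_0^{1/2}Q_\lambda
\big[(M+\lambda_\ast I)-(M+\lambda I)\big]M\\
&=-\frac{\lambda-\lambda_\ast}{\lambda_\ast}\,C_0^{1/2}Q_\lambda M .
\end{split}
\end{equation}
As $\partial_\lambda u_\lambda=-C_0^{1/2}Q_\lambda^2w$, this gives
\begin{equation}\label{eq:grad}
\partial_\lambda F(\lambda)
=2\,\E\langle\partial_\lambda u_\lambda,u_\lambda-u\rangle
=2\,\frac{\lambda-\lambda_\ast}{\lambda_\ast}\Tr(C_0MQ_\lambda^3),
\end{equation}
which vanishes at $\lambda_\ast$. For $\lambda\in\Lambda$, the relations
$C_0\succeq M/\|H\|$ and $MQ_\lambda^3\succeq0$ yield
\begin{equation}\label{eq:slope}
\Tr(C_0MQ_\lambda^3)\ge\frac{\Tr(M^2Q_\lambda^3)}{\|H\|}
\ge\frac{\lambda_D^2}{\|H\|(\lambda_D+\lambda_u)^3}=\lambda_\ast\gamma .
\end{equation}

Next, $u_\lambda-u=T_\lambda x$ with
$T_\lambda=[\,C_0^{1/2}Q_\lambda,\ -I\,]$, so
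\[
\Fhat_n(\lambda)-F(\lambda)
=\Tr\big(T_\lambda^\top T_\lambda(\Shat_n-\Sigma)\big).
\]
On $\Lambda$ we have $\|Q_\lambda\|\le1/\lambda_l$. Hence
$\|T_\lambda\|\le1+\sqrt\tau/\lambda_l$ and
$\|\partial_\lambda T_\lambda\|_F\le\sqrt\tau/\lambda_l^2$, which gives
$\|T_\lambda^\top\partial_\lambda T_\lambda\|_F\le L$. If
$\partial_\lambda\Fhat_n(\lambda)=0$, then by \eqref{eq:grad},
\eqref{eq:slope} and the Cauchy--Schwarz inequality,
\begin{align*}
2\gamma|\lambda-\lambda_\ast|
&\le|\partial_\lambda F(\lambda)-\partial_\lambda\Fhat_n(\lambda)|\\
&=2\big|\Tr\big(T_\lambda^\top(\partial_\lambda T_\lambda)
(\Shat_n-\Sigma)\big)\big|
\le2L\|\Shat_n-\Sigma\|_F .\qedhere
\end{align*}
\end{proof}

\subsection{Concentration of the sample covariance}
\label{app:cov}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Discard the coordinates of $x$ with zero variance, which vanish almost surely,
and put $a_j=x_j/\sqrt{\Sigma_{jj}}$. The $\sigma_\ell$ have unit variance and
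$x$ is linear in $\sigma$, so each $a_j$ has the form
$\sum_\ell b_\ell\sigma_\ell$ with $\sum_\ell b_\ell^2=1$.

Let $g$ be standard normal. Since
$\E g^{2m}=(2m)!/(2^mm!)\ge(m/2)^m$ for $m\ge1$, we have
\[
\E\sigma_\ell^{2m}\le C_\sigma^{2m}(2m)^m\le\E(2C_\sigma g)^{2m}.
\]
In the expansion of $\E a_j^{2m}$ only even powers of the $\sigma_\ell$
survive, and they have nonnegative coefficients. Replacing the $\sigma_\ell$ by
independent copies of $2C_\sigma g$ therefore gives
$\E a_j^{2m}\le\E(2C_\sigma g)^{2m}$. Summing the exponential series,
\[
\E e^{a_j^2/\kappa}\le\E e^{g^2/4}=\sqrt2<2 .
\]

Fix $j,k$ and let $X=a_ja_k/\kappa$. From
$|X|\le(a_j^2+a_k^2)/(2\kappa)$ and convexity of the exponential we get
$\E e^{|X|}\le2$. For $|s|\le1$, the exponential series now gives
\[
\E e^{sX}\le1+s\,\E X+s^2\,\E(e^{|X|}-1)\le e^{s\E X+s^2}.
\]
The variable
$Z_{jk}=n(\Shat_n-\Sigma)_{jk}/(\kappa\sqrt{\Sigma_{jj}\Sigma_{kk}})$ is a sum
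of $n$ independent copies of $X-\E X$. Hence $\E\cosh(sZ_{jk})\le e^{ns^2}$.

Finally, let $Z=n\|\Shat_n-\Sigma\|_F/(\kappa\Tr(\Sigma))$. Then
\[
Z^2=\sum_{j,k}\frac{\Sigma_{jj}\Sigma_{kk}}{\Tr(\Sigma)^2}\,Z_{jk}^2,
\]
and the weights sum to one. The function $r\mapsto\cosh(s\sqrt r)$ is convex
on $[0,\infty)$, being a power series with nonnegative coefficients. By
Jensen's inequality, $\E\cosh(sZ)\le e^{ns^2}$ as well. Markov's inequality
gives $\bbP(Z>nt)\le2e^{ns^2-nst}$ for $0<s\le1$, and we take
$s=\frac12\min(t,1)$.
\end{proof}

\subsection{Combining the two steps}
\label{app:sum}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:det}, $\partial_\lambda F(\lambda_\ast)=0$, and the
event in \eqref{eq:main} implies
\[
\|\Shat_n-\Sigma\|_F>\frac{\gamma\epsilon}{L}
=\kappa\,\frac\epsilon R\,S\ge\kappa\,\frac\epsilon R\Tr(\Sigma).
\]
Apply Lemma \ref{lem:cov} with $t=\epsilon/R$, and note that
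$\frac14\min(t,t^2)\ge c_\ast\min(\epsilon,\epsilon^2)$.
\end{proof}

\subsection{The role of the signal strength}

\begin{proof}[Proof of Proposition \ref{prop:needed}]
Take Example 1 with Gaussian data, $d=3$, $\lambda_\ast=1$ and
$\Lambda=[\frac14,2]$. For sample size $n\ge2$, let $\delta=1/n$ and
\[
C_0=\diag(\delta,q_+,q_-),\qquad
q_\pm=\tfrac12\big(3-\delta\pm\sqrt{1+6\delta-3\delta^2}\big)>0 .
\]
The quantities \eqref{eq:five} equal $3,\sqrt5,1,1,1$ for every $n$, while
$\lambda_D=1/n$. Write $u_1^{(i)}=s_i/\sqrt n$ with $s_i$ standard normal. By
\eqref{eq:theta}, the law of large numbers and the central limit theorem,
\[
n\hat\theta_n
=\frac{n^{-1}\sum_is_i^2+n^{-1/2}\sum_is_i\xi^{(i)}}{n^{-1}\sum_i(y^{(i)})^2}
\longrightarrow1+g
\]
in distribution, with $g$ standard normal. Thus
$\lhat_n=1/(n\hat\theta_n)-1/n$ converges in distribution to $1/(1+g)$.
Whenever $\lhat_n$ is positive, it is the global minimizer of $\Fhat_n$. It
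lies in $(\frac32,2)$ with probability tending to
$\bbP(\frac12<1+g<\frac23)>0$. With $\epsilon=\frac12$ and constants of the
stated kind, \eqref{eq:main} would force this probability to tend to zero.
\end{proof}

\section{Proof for the online estimator}

We combine \eqref{eq:orth} with the classical mean square recursion of Robbins
and Monro \cite{RM}.

\begin{proof}[Proof of Theorem \ref{thm:online}]
Since $w=C_0^{1/2}(Hu+A^\top\Gamma^{-1}\xi)$, the constant $G$ is finite.
Condition on $\lambda_k=\lambda$. The resolvent identity gives
$\widetilde\partial_\lambda u_\lambda=-C_0^{1/2}Nw$, where
\[
N=Q_{\lambda+h_k}Q_{\lambda-h_k}=\big((M+\lambda I)^2-h_k^2I\big)^{-1}.
\]
This also holds for $h_k=0$. The matrix $N$ commutes with $M$ and satisfies
$Q_\lambda^2\preceq N\preceq(\lambda_l^2-h^2)^{-1}I$. By \eqref{eq:orth} and
\eqref{eq:slope},
\[
(\lambda-\lambda_\ast)\,\E[\phi_k\mid\lambda_k=\lambda]
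=\frac{(\lambda-\lambda_\ast)^2}{\lambda_\ast}\Tr(C_0MQ_\lambda N)
\ge\gamma(\lambda-\lambda_\ast)^2 .
\]
Moreover $|\phi_k|\le\sqrt\tau\,\|N\|\,\|T_\lambda\|\,\|x^{(k)}\|^2$, so
$\E\phi_k^2\le G$. Projection onto $\Lambda$ does not increase the distance to
$\lambda_\ast$. Hence $r_k=\E|\lambda_k-\lambda_\ast|^2$ satisfies
\[
r_{k+1}\le(1-2\gamma\beta_k)r_k+G\beta_k^2
\le e^{-2\gamma\beta_k}r_k+G\beta_k^2 .
\]
Iterating gives the stated bound. It tends to zero by dominated convergence,
because $t_n\to\infty$ and $\sum_k\beta_k^2<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLRS}
G.~S. Alberti, E.~De Vito, M.~Lassas, L.~Ratti and M.~Santacesaria.
Learning the optimal Tikhonov regularizer for inverse problems.
arXiv:2106.06513, 2021.

\bibitem{BX}
F.~Bunea and L.~Xiao.
On the sample covariance matrix estimator of reduced effective rank population
matrices, with applications to fPCA.
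\emph{Bernoulli}, 21(2):1200--1230, 2015.

\bibitem{CSTW}
N.~K. Chada, C.~Schillings, X.~T. Tong and S.~Weissmann.
Consistency analysis of bilevel data-driven learning in inverse problems.
arXiv:2007.02677, 2020.

\bibitem{CDMRV}
J.~Chirinos-Rodr\'iguez, E.~De Vito, C.~Molinari, L.~Rosasco and S.~Villa.
On learning the optimal regularization parameter in inverse problems.
arXiv:2311.15845, 2023.

\bibitem{DRCDO}
E.~De Vito, L.~Rosasco, A.~Caponnetto, U.~De Giovannini and F.~Odone.
Learning from examples as an inverse problem.
\emph{J. Mach. Learn. Res.}, 6:883--904, 2005.

\bibitem{FSS}
D.~J. Foster, A.~Sekhari and K.~Sridharan.
Uniform convergence of gradients for non-convex learning and optimization.
arXiv:1810.11059, 2018.

\bibitem{MBM}
S.~Mei, Y.~Bai and A.~Montanari.
The landscape of empirical risk for non-convex losses.
arXiv:1607.06534, 2016.

\bibitem{P}
I.~Pinelis.
Optimum bounds for the distributions of martingales in Banach spaces.
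\emph{Ann. Probab.}, 22(4):1679--1706, 1994.

\bibitem{PNS}
N.~Puchkin, F.~Noskov and V.~Spokoiny.
Sharper dimension-free bounds on the Frobenius distance between sample
covariance and its expectation.
arXiv:2308.14739, 2023.

\bibitem{RM}
H.~Robbins and S.~Monro.
A stochastic approximation method.
\emph{Ann. Math. Statist.}, 22(3):400--407, 1951.

\bibitem{RV}
M.~Rudelson and R.~Vershynin.
Hanson--Wright inequality and sub-gaussian concentration.
\emph{Electron. Commun. Probab.}, 18(82):1--9, 2013.

\bibitem{V}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
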